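\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ham}{\mathsf H}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mub}{\bar\mu_*}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{assu}{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Near-optimal entropic bias for the non-linear kinetic Langevin sampler with Lipschitz forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the unadjusted kinetic Langevin chain with Verlet splitting and step size $h$, applied to $N$ mean-field particles in dimension $d$. Under a possibly defective log-Sobolev inequality, Monmarch\'e and Schuh bounded its discretization bias in relative entropy by $Nd^3h^4$, assuming four derivatives and uniform sixth moments along the chain. Assuming only that the force is Lipschitz, we bound the bias of the positions by $Ndh^4\ln^6(1/h)$. This is optimal up to the logarithm. For the joint law of positions and velocities we obtain $Ndh^3$, and also $Nd^{3/2}h^4$ when third derivatives are bounded. No convexity, moment bound along the chain or initial Fisher information is needed. Under an entropy comparison condition, the quadratic risk for bounded observables is then $\mathcal O(N^{-1}+h^4)$, which is sharp and improves on the rate $N^{-1}+h^2$ left open by these authors.
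\end{abstract}

\section{Overview}

Let $\X$ be $\R^d$ or the flat torus $\T^d$, let $F:\cP_2(\X)\to\R$ be an energy, and let $\mub$ minimize the free energy $F(\mu)+\int\mu\ln\mu$. A standard way to approximate $\mub$ is to run a Markov chain targeting the $N$-particle Gibbs measure
\[
\mu_\infty^N\propto e^{-U_N},\qquad U_N(x)=NF(\pi_x),\qquad \pi_x=\frac1N\sum_{i=1}^N\delta_{x_i}.
\]
The case $N=1$, $F(\mu)=\int U\dd\mu$, is the usual problem of sampling $e^{-U}$.

The chain studied here alternates a partial refreshment of the velocities and a Verlet step of size $h$. Denote by $\nu_n^N$ its law after $n$ steps, by $\mu_n^N$ the law of the positions, and set $\nu_\infty^N=\mu_\infty^N\otimes\mathcal N(0,I_{dN})$. Building on \cite{CDMS}, Monmarch\'e and Schuh \cite[Theorem~3]{MS} proved that
\begin{equation}\label{eq:MS}
\cH(\nu_n^N|\nu_\infty^N)\le(1+\kappa h)^{-n}\big[\cH(\nu_0^N|\nu_\infty^N)+2a\,\cI(\nu_0^N|\nu_\infty^N)\big]+\frac{\delta_N}\rho+C_2Nd^3h^4 .
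\end{equation}
Here $\cH$ is the relative entropy, $\cI$ is the relative Fisher information, $(\rho,\delta_N)$ are the constants of a defective log-Sobolev inequality (LSI), and $\kappa$ is of order $\min(1,\rho)$. The result requires bounds on the derivatives of $F$ up to order four. It also requires sixth moments of the chain, uniformly in $n$ and $N$. These enter $C_2$ and have to be established by a separate Lyapunov analysis, which restricts the model further.

We keep the chain and the LSI, and assume nothing else than a Lipschitz force. The decay rate has the same order as in \eqref{eq:MS}, the Fisher information disappears, and the discretization term becomes the following.
\begin{center}
\begin{tabular}{lll}
\hline
Regularity & Law & Discretization term\\
\hline
four derivatives and moments \cite{MS} & $\nu_n^N$ and $\mu_n^N$ & $Nd^3h^4$\\
three derivatives & $\nu_n^N$ & $Nd^{3/2}h^4$\\
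Lipschitz force & $\nu_n^N$ & $Ndh^3$\\
Lipschitz force & $\mu_n^N$ & $Ndh^4\ln^6(1/h)$\\
\hline
\end{tabular}
\end{center}
For a Gaussian target the bias of $\mu_n^N$ is at least $Ndh^4/64$. The last line is thus optimal up to the logarithm. It lowers the number of iterations from $d^{3/4}$ to $d^{1/4}$, up to logarithms.

With a Lipschitz force, the local error of the Verlet scheme is only that of a first-order method. Second order is recovered because the leading error in the velocity is the spatial gradient of a function $\psi$ of order $h^2$, so that it averages out against laws which are smooth in position. To use this, we replace the modified entropy of \cite{CDMS,MS} by a Moreau--Yosida envelope of the entropy. The error is then tested against the proximal point of $\nu_n^N$, whose Fisher information is controlled by the dissipation of the envelope. The central estimate, Proposition~\ref{prop:avg}, shows that this averaging loses no power of the dimension.

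Section~\ref{sec:settings} states the results. Section~\ref{sec:discussion} discusses their assumptions and the literature, and Section~\ref{sec:examples} gives two examples. The main results are proved in Section~\ref{sec:proofs}, and the averaging estimate in Section~\ref{sec:avg}. Two elementary lemmas are proved in Appendix~\ref{sec:app}.

\section{Settings and results}\label{sec:settings}

\subsection{The chain}

The Verlet map $\Phi(x,v)=(\bar x,\bar v)$ on $\X^N\times\R^{dN}$ is
\[
\bar x=x+hv-\frac{h^2}2\na U_N(x),\qquad \bar v=v-\frac h2\big(\na U_N(x)+\na U_N(\bar x)\big).
\]
Fix a friction $\gamma>0$ with $\gamma h<1$, and let $\eta=1-\gamma h$. The transition $\cP$ of the chain is
\[
(x,v)\longmapsto\Phi\big(x,\eta v+\sqrt{1-\eta^2}\,G\big),\qquad G\sim\mathcal N(0,I_{dN}).
\]
The initial law $\nu_0^N$ has a finite second moment, and $\nu_n^N=\nu_0^N\cP^n$. The particles need not be exchangeable.

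\subsection{General assumptions}

Throughout, $|\cdot|$ is the Euclidean norm, hence the Frobenius norm for matrices and tensors, and $\|\cdot\|_\op$ is the operator norm.

\begin{assu}\label{assu:lip}
The function $e^{-U_N}$ is integrable and $\na U_N$ is $L$-Lipschitz.
\end{assu}

\begin{assu}\label{assu:LSI}
There are $\rho>0$ and $\delta_N\ge0$ such that
\[
\rho\,\cH(\mu|\mu_\infty^N)\le\cI(\mu|\mu_\infty^N)+\delta_N\qquad\text{for all }\mu\in\cP_2(\X^N).
\]
\end{assu}

Further smoothness is optional. We measure it by a constant $L'\in[0,\infty]$ such that
\[
|\na^2U_N(x)-\na^2U_N(y)|\le L'|x-y|,
\]
with $L'=\infty$ when there is no such bound. For mean-field potentials, $L$ and $L'$ do not depend on $N$.

\begin{lem}\label{lem:reg}
Let $DF$ and $D^2F$ be the intrinsic derivatives of $F$. If
\[
|DF(\mu,x)-DF(\mu',x')|\le M_{1,x}|x-x'|+M_{1,m}\mathcal W_2(\mu,\mu'),
\]
one can take $L=M_{1,x}+M_{1,m}$. If $\na_xDF(\mu,x)$ and $D^2F(\mu,x,x')$ are $M_2$-Lipschitz in each argument, for the operator norm and the distance $\mathcal W_2$, one can take $L'=5M_2\sqrt d$.
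\end{lem}

Both conditions follow from the derivative bounds used in \cite[Assumption~1 and Appendix~A]{MS}.

\subsection{Main results}

Introduce the dimensionless parameters
\[
\bar h=h\sqrt L,\qquad\bar\rho=\min(1,\rho/L),\qquad K=\min\big(1/\bar h,\ 1+L'L^{-3/2}\big).
\]

\begin{thm}\label{thm:main}
There are $c,C>0$, depending only on $\gamma/\sqrt L$, such that the following holds under Assumptions~\ref{assu:lip} and \ref{assu:LSI} when $\bar h\le c$. For $n\in\N$, set
\[
B_n=e^{-c\bar\rho n\bar h}\,\cH(\nu_0^N|\nu_\infty^N)+\frac{\delta_N}\rho+\frac{\ln^2(2+K)}{\bar\rho}\,Nd\,\bar h^4 .
\]
Then
\begin{align}
\cH(\nu_n^N|\nu_\infty^N)&\le C\big(B_n+K\,Nd\,\bar h^4\big),\label{eq:main1}\\
\cH(\mu_n^N|\mu_\infty^N)&\le C\big(B_n+\ln^6(1/\bar h)\,Nd\,\bar h^4\big).\label{eq:main2}
\end{align}
\end{thm}

The table of the overview follows, since $K\le1/\bar h$ always, and $K=\mathcal O(\sqrt d)$ under the second condition of Lemma~\ref{lem:reg}. When $\delta_N=0$, \eqref{eq:main2} gives $\cH(\mu_n^N|\mu_\infty^N)\le\varepsilon$ after a number of steps of order
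\[
\bar\rho^{-5/4}(Nd/\varepsilon)^{1/4},
\]
up to logarithms of these parameters and of the initial entropy.

Next, for a bounded $f$ and $(X_1,\dots,X_N)\sim\mu_n^N$, consider the quadratic risk
\[
\mathfrak R=\E\Big[\Big(\frac1N\sum_{i=1}^Nf(X_i)-\mub(f)\Big)^2\Big].
\]
The hypothesis below is that of \cite[Proposition~4]{MS}. The conclusion is linear in the entropy per particle, where \cite{MS} has a square root.

\begin{prop}\label{prop:risk}
Suppose that, for some $R,\eta_N\ge0$,
\begin{equation}\label{eq:compare}
\cH(\mu|\mub^{\otimes N})\le R\,\cH(\mu|\mu_\infty^N)+\eta_N\qquad\text{for all }\mu\in\cP_2(\X^N).
\end{equation}
Then
\[
\mathfrak R\le\frac{4\|f\|_\infty^2}N\Big(\frac{\ln2}2+\eta_N+R\,\cH(\mu_n^N|\mu_\infty^N)\Big).
\]
\end{prop}

Assume that $L,\rho,R$ do not depend on $N$ and that $\delta_N,\eta_N$ are bounded. For large $n$, the two results give
\begin{equation}\label{eq:risk}
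\mathfrak R=\mathcal O\Big(\frac1N+dh^4\min\big(K,\ln^6(1/h)\big)\Big).
\end{equation}
For a smooth energy in a fixed dimension this is $\mathcal O(N^{-1}+h^4)$. In the same situation \cite{MS} obtains $N^{-1/2}+h^2$, and proposes $N^{-1}+h^2$ as a goal. If one step costs $N^2$, a risk $\varepsilon$ now costs $\varepsilon^{-9/4}$ up to logarithms. The costs in \cite{MS} are $\varepsilon^{-9/2}$, or $\varepsilon^{-11/4}$ given sharp propagation of chaos at stationarity, and the proposed rate would give $\varepsilon^{-5/2}$.

\section{Discussion}\label{sec:discussion}

\subsection{Conditions and scope}

Criteria on $F$ for Assumption~\ref{assu:LSI} and for \eqref{eq:compare} are given in \cite[Section~3.1]{MS}. They cover flat-convex energies and some non-convex ones, and can be used here as they stand. The Lyapunov conditions of \cite[Section~3.2]{MS} are no longer needed.

Our constants $c$ and $C$ are not computed. In particular, $\delta_N/\rho$ carries a factor $C$ where \eqref{eq:MS} has $1$, and $\bar h\le c$ replaces the condition $\bar h\le1/10$ of \cite{MS}. We do not claim that the powers of the logarithms, or the factor $K$ in \eqref{eq:main1}, are optimal.

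\subsection{Related works}

\paragraph{Verlet-based samplers.}
The entropic analysis of this family of chains goes back to Camrud, Durmus, Monmarch\'e and Stoltz \cite{CDMS}. For unadjusted Hamiltonian Monte Carlo with a smooth strongly log-concave target, Bou-Rabee, Mitra and Wibisono \cite{BMW} obtain an entropic bias of order $d^3h^4$. For a strongly convex potential with Lipschitz Hessian, Bou-Rabee \cite{BR} transfers the accelerated entropy decay of Lu \cite{Lu} to the splitting scheme, with a bias of order $h^2$. Our rate, proved without convexity, is not accelerated. The Wasserstein bias of low-dimensional marginals under weak or sparse interactions is studied in \cite{CCNW}.

\paragraph{Other algorithms.}
Closest in spirit is the work of Pedrotti and Whalley \cite{PW}. They obtain a first-order Wasserstein bias for the overdamped Euler scheme without third derivatives, for strongly log-concave targets. Chen, Chewi, Lu and Zhang \cite{CCLZ} study the sharp dimension dependence of midpoint schemes. More elaborate proximal samplers have better query complexity than the chain considered here \cite{YGC,GYHLTC}. Our result concerns this chain, for which we know of no earlier bound like \eqref{eq:main2}.

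\paragraph{Origin of the tools.}
The envelope and its first variation come from \cite{JKO}, and the link between infimal convolution and LSI from \cite{BoGL}. Steering one kinetic trajectory onto another at an entropic cost is the method of \cite{GW}. It was developed for discretizations by Altschuler, Chewi and Zhang \cite{ACZ}. The powers of the time in our quadratic forms are those of H\'erau \cite{Herau}. Correctors given by a Poisson equation are classical in the study of numerical bias \cite{MST}. Identity \eqref{eq:weitz} is the pointwise form of the usual variance formula for a Gaussian divergence \cite[Section~1.3]{Nualart}. Proposition~\ref{prop:risk} is a standard use of the entropy inequality.

\section{Examples}\label{sec:examples}

\subsection{A Gaussian lower bound}

Take $F(\mu)=\frac12\int|x|^2\dd\mu$ and $h\le1$. The Verlet map preserves $(1-h^2/4)|x|^2+|v|^2$. Hence $\mathcal N(0,\sigma^2I)\otimes\mathcal N(0,I)$ is invariant for $\sigma^2=(1-h^2/4)^{-1}$. Starting from this law, for every $n$,
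\[
\cH(\mu_n^N|\mu_\infty^N)=\frac{Nd}2(\sigma^2-1-\ln\sigma^2)=\frac{Nd}2\sum_{k\ge2}\Big(1-\frac1k\Big)\Big(\frac{h^2}4\Big)^k\ge\frac{Ndh^4}{64}.
\]
Now assume $dh^4\le1$ and take $f=\mathbf 1_{|x|^2>d}$. The bias of the estimator is the probability that a $\chi^2_d$ variable lies in $[d-dh^2/4,d]$. By Stirling's formula its density there is at least $c/\sqrt d$, with $c$ universal. The variance of the estimator is at least $c/N$. Thus $\mathfrak R\ge c(N^{-1}+dh^4)$, which matches \eqref{eq:risk} up to the logarithm.

\subsection{A non-flat-convex energy}

The example of \cite[Section~4.2]{MS} is
\[
F(\mu)=\int V\dd\mu+\frac12\iint\big(ae^{-|x-y|^2}+b|x-y|^2\big)\mu(\dd x)\mu(\dd y),
\]
with $a,b>0$ and $V=V_1+\frac r2|\cdot|^2$, $V_1$ bounded. As recalled there, a uniform tight LSI holds when $4b<re^{-\|V_1\|_\infty-a}$. To apply \eqref{eq:MS}, the authors also bound $\na V_1$, $\na^3V$ and $\na^4V$, and their moment estimate asks for $b\le r/15713$. These additional conditions can be dropped. Theorem~\ref{thm:main} applies whenever the LSI holds and $\na V$ is Lipschitz.

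\section{Proofs of the main results}\label{sec:proofs}

\subsection{Reductions and notation}

Write $U=U_N$, $D=Nd$, $\bar\delta=\delta_N/\rho$, and drop the superscript $N$. The change of variable $x\mapsto\sqrt Lx$ preserves entropies and turns $(h,\gamma,\rho,\delta_N,L')$ into
\[
(\bar h,\ \gamma/\sqrt L,\ \rho/L,\ \delta_N/L,\ L'L^{-3/2}).
\]
The period of the torus plays no role, so we assume $L=1$. From now on $c,C$ depend only on $\gamma$, the step $h$ is small enough in terms of $\gamma$, and $\ell=\ln(1/h)$.

We may also assume that $U$ is smooth, with bounded derivatives of all orders $\ge2$. Indeed, $U_\varepsilon=U*\mathcal N(0,\varepsilon^2I)$ has this property, with the same $L$ and $L'$. It satisfies $|U_\varepsilon-U|\le D\varepsilon^2/2$ and $|\na U_\varepsilon-\na U|^2\le D\varepsilon^2$. Relative entropies to the two targets thus differ by at most $D\varepsilon^2$, and Assumption~\ref{assu:LSI} holds for $U_\varepsilon$ with constants $(\rho/2,\delta_N/2+o(1))$. For fixed $n$ the law of the chain converges as $\varepsilon\to0$, and the bounds pass to the limit by lower semicontinuity.

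Let $\Ham(x,v)=U(x)+|v|^2/2$. All random states $Z=(X,V)$ are square integrable. We write $\|\cdot\|_2$ for the $L^2$ norm and $\cH(Z)$ for the entropy of the law of $Z$ relative to $\nu_\infty$. For a bi-Lipschitz diffeomorphism $T$,
\begin{equation}\label{eq:cov}
\cH(T(Z))=\cH(Z)+\E\big[\Ham(T(Z))-\Ham(Z)-\ln|\det\na T(Z)|\big].
\end{equation}
Set
\[
\na_x^*b=\na U\cdot b-\operatorname{div}_xb,\qquad\na_v^*b=v\cdot b-\operatorname{div}_vb,\qquad\na^*(b_x,b_v)=\na_x^*b_x+\na_v^*b_v .
\]
We call a square integrable random vector $S=(S_x,S_v)$ a \emph{score} of $Z$ if
\begin{equation}\label{eq:score}
\E[\na^*b(Z)]=\E[b(Z)\cdot S]
\end{equation}
for all smooth compactly supported $b$. By a cutoff, \eqref{eq:score} extends to smooth $b$ of linear growth such that $\na^*b$ has quadratic growth. All fields used below are of this type. Identity \eqref{eq:score} says that $\E[S|Z]$ is the logarithmic gradient of the density of $Z$ with respect to $\nu_\infty$. Tensorizing Assumption~\ref{assu:LSI} with the Gaussian LSI therefore gives
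\begin{equation}\label{eq:LSI}
\cH(Z)\le\bar\rho^{-1}\|S\|_2^2+\bar\delta .
\end{equation}

\subsection{The local error}

Let $\varphi_t$ be the exact Hamiltonian flow, and let $\cP_0$ be the kernel obtained from $\cP$ by replacing $\Phi$ with $\varphi_h$. Define $\zeta$ by $\Phi=(\mathrm{id}+\zeta)\circ\varphi_h$, so that $\nu\cP=(\mathrm{id}+\zeta)_\#(\nu\cP_0)$. Let $\mathsf m=\mathrm{Leb}_{[0,1]}-\frac12(\delta_0+\delta_1)$ be the error of the trapezoidal rule, and set
\[
\psi(x,v)=\int U(x-\theta hv)\,\mathsf m(\dd\theta),\qquad u=(-\na_v\psi,\na_x\psi).
\]
Since $\mathsf m$ vanishes on affine functions, $u(x,0)=0$ and
\[
\na_x\na_v\psi=-h\int\theta\big(\na^2U(x-\theta hv)-\na^2U(x)\big)\mathsf m(\dd\theta),
\]
where the term $\na^2U(x)$ may be omitted. In particular $|\na_x\na_v\psi|\le\min(h\sqrt D,L'h^2|v|)$. With $\beta(v)=h^2(|v|+\sqrt D)$, we get
\begin{equation}\label{eq:psi}
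\begin{gathered}
\|\na_x^2\psi\|_\op\le2,\qquad\|\na_x\na_v\psi\|_\op\le h,\qquad\|\na_v^2\psi\|_\op\le h^2,\\
|\na_v\psi|\le\beta,\qquad|\na_x\na_v\psi|\le K\beta .
\end{gathered}
\end{equation}

The next lemma is proved in Appendix~\ref{sec:app}. It uses the norm $|(e,p)|_h=|e|/h+|p|$ on $\R^{2D}$.

\begin{lem}\label{lem:local}
We have
\begin{equation}\label{eq:local}
|\zeta|_h\le Ch^2|\na\Ham|,\qquad|\zeta-hu|_h\le Ch^3|\na\Ham|,\qquad|u(z+\xi)-u(z)|_h\le Ch|\xi|_h .
\end{equation}
Moreover, for every $Z$,
\begin{equation}\label{eq:crude}
\cH(\Phi(Z))\le3\cH(Z)+CDh^4 .
\end{equation}
\end{lem}

The field $u$ may be as large as $h\sqrt D$. The following estimate, proved in Section~\ref{sec:avg}, shows that against a score it acts like a field of size $h^2\sqrt D$. Set
\[
\omega(s)=\frac{K\ln(2+Ks)}{1+Ks}.
\]

\begin{prop}\label{prop:avg}
Let $S$ be a score of $Z$, let $s\in[h,1]$, and set
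\[
I=\|S_v\|_2^2+s^2\|S_x\|_2^2,\qquad J=\cH(Z)+\|S_v-sS_x\|_2^2+sI .
\]
Then
\begin{align}
|\E[u(Z)\cdot S]|&\le Ch^2\omega(s)\sqrt{DI}+CsI,\label{eq:avg1}\\
|\E[u(Z)\cdot S]|&\le C\frac{h^2\ell^2}s\sqrt{DJ}+CJ.\label{eq:avg2}
\end{align}
\end{prop}

\subsection{The envelope and its dissipation}

For a positive definite quadratic form $q$ on $\R^{2D}$, define
\[
\cM_q(\nu)=\inf\big\{\cH(Z-\Xi)+\E q(\Xi)\ :\ Z\sim\nu,\ \Xi\in L^2\big\},
\]
the infimum being over joint laws. It is finite, non-decreasing in $q$, and at most $\cH(\nu|\nu_\infty)$. It is attained, by tightness and lower semicontinuity. Let $(Z,\Xi)$ be optimal and $Z'=Z-\Xi$. Replacing $Z'$ by $Z'+\varepsilon b(Z')$ and differentiating at $\varepsilon=0$ with \eqref{eq:cov} shows that
\begin{equation}\label{eq:EL}
\na q(\Xi)\text{ is a score of }Z'.
\end{equation}

For $s\in[h,1]$ and a constant $A\ge1$ depending only on $\gamma$, we use the forms
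\[
q_s(e,p)=\frac A{s^3}\big(|e|^2+|3e+sp|^2\big),\qquad\tilde q_s(e,p)=A\Big(\frac{|e+sp|^2}{s^3}+|p|^2\Big).
\]
Note that $\tilde q_s\le Cq_s$. The first form measures the cost of merging two states within a time $s$. The second is suited to merging the positions only.

We steer $Z'$ as follows. Write $\Xi=(e,p)$. When the velocity of $Z$ is refreshed with a Gaussian variable $G$, give $Z'$ the velocity $\eta V'+\sqrt{1-\eta^2}\,G-\alpha$, where $G$ is independent of $(Z,\Xi,\alpha)$. The difference becomes $(e,\eta p+\alpha)$, and
\begin{equation}\label{eq:cost}
\cH(Z')\text{ increases by at most }\frac{\E|\alpha|^2}{2(1-\eta^2)}\le\frac{\E|\alpha|^2}{2\gamma h}.
\end{equation}
Indeed, given $Z'$, the new velocity follows a mixture of shifts of the usual Gaussian kernel. The chain rule, the convexity of the entropy and the invariance of $\nu_\infty$ under refreshment give \eqref{eq:cost}.

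\begin{lem}\label{lem:ideal}
There are $A\ge1$, an integer $j_0\ge2$ and $s_0\in(0,1]$, depending only on $\gamma$, such that for $j_0h\le s\le s_0$ and $s'\in\{s,s-h\}$,
\[
\cM_{(1+h/s)q_{s'}}(\nu\cP_0)\le\cM_{q_s}(\nu),\qquad\cM_{\tilde q_{s-h}}(\nu\cP_0)\le(1+Ch)\cM_{\tilde q_s}(\nu).
\]
\end{lem}

\begin{proof}
Let $\varepsilon=h/s$. Start from an optimal pair and take $\alpha=\gamma hp+hs^{-1/2}g$, with $g$ a linear function of $(e,p)$ chosen below. The velocity difference becomes $p_1=p+hs^{-1/2}g$. Then apply $\varphi_h$ to both states, which does not change the entropy. As $\na U$ is $1$-Lipschitz, the new difference is
\[
e'=e+hp_1+O\big(h^2(|e|+h|p_1|)\big),\qquad p'=p_1+O\big(h(|e|+h|p_1|)\big).
\]
No constant in this proof depends on $A$.

\emph{First inequality.} Write $s'=s-\iota h$ with $\iota\in\{0,1\}$. Let $\hat e=s^{-3/2}e$, $\hat p=s^{-1/2}p$, $y=3\hat e+\hat p$ and $w=(\hat e,y)$, so that $q_s=A|w|^2$. Define $w'=(\hat e',y')$ in the same way from $e',p',s'$. The choice
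\[
g=-\hat e-\tfrac32y-3\hat p-\tfrac\iota2(9\hat e+\hat p)
\]
gives, up to errors $O(\varepsilon(\varepsilon+s)|w|)$,
\[
\hat e'=\hat e+\varepsilon\big(y-(3-\tfrac32\iota)\hat e\big),\qquad y'=y-\varepsilon\big(\hat e+\tfrac32y\big).
\]
The cross terms cancel in $|w'|^2$. For $j_0$ large and $s_0$ small, we get
\[
(1+\varepsilon)|w'|^2\le\big(1-2\varepsilon+C\varepsilon(\varepsilon+s)\big)|w|^2\le(1-\varepsilon)|w|^2 .
\]
The cost \eqref{eq:cost} is at most $C\varepsilon\E|w|^2$, so it suffices to take $A\ge C$.

\emph{Second inequality.} Now let $y=s^{-3/2}(e+sp)$ and $w=(y,p)$, so that $\tilde q_s=A|w|^2$, and take $g=-2y$. Since $|e|+h|p_1|\le Cs|w|$, the corresponding variables for $s'=s-h$ are
\[
y'=\frac{1-2\varepsilon}{(1-\varepsilon)^{3/2}}\,y+O(h|w|),\qquad p'=p-2\varepsilon\sqrt s\,y+O(h|w|).
\]
We have $(1-2\varepsilon)^2\le(1-\varepsilon)^4$ and $4\varepsilon\sqrt s|y||p|\le\frac\varepsilon2|y|^2+8h|p|^2$. Hence $|w'|^2\le(1+Ch)|w|^2-\frac\varepsilon2|y|^2$. The cost is at most $C\E[\varepsilon|y|^2+h|p|^2]$, so it suffices to take $A\ge2C$.
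\end{proof}

\begin{prop}\label{prop:step}
After decreasing $s_0$ in terms of $\gamma$, for $j_0h\le s\le s_0$,
\begin{align}
\cM_{q_s}(\nu\cP)-\bar\delta&\le e^{-c\bar\rho s^2h}\big(\cM_{q_s}(\nu)-\bar\delta\big)+CDh^5\omega(s)^2,\label{eq:step1}\\
\cM_{q_{s-h}}(\nu\cP)&\le\cM_{q_s}(\nu)+CDh^5\omega(s-h)^2,\label{eq:step2}\\
\cM_{\tilde q_{s-h}}(\nu\cP)&\le e^{Ch+Ch/(s\ell)}\big(\cM_{\tilde q_s}(\nu)+CDh^5\ell^5/s\big).\label{eq:step3}
\end{align}
\end{prop}

\begin{proof}
We apply the error $\zeta$ gradually and optimize again at each instant. Let $Z\sim\nu\cP_0$, $W=\zeta(Z)/h$ and $Z_t=Z+tW$ for $t\in[0,h]$. Take $r\in\{s,s-h\}$, $q\in\{q_r,\tilde q_r\}$ and an affine function $\lambda:[0,h]\to[1,2]$. Set
\[
m(t)=\cM_{\lambda(t)q}(\operatorname{law}Z_t).
\]
Fix $t$, and realize an optimal $\Xi=(e,p)$ for $m(t)$ on the same space as $Z$. Let
\[
Z'=Z_t-\Xi,\qquad Q=\E q(\Xi),\qquad S=\lambda(t)\na q(\Xi).
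\]
By \eqref{eq:EL}, $S$ is a score of $Z'$. At another time $t'$, the competitor $\Xi+(t'-t)W$ leaves $Z'$ unchanged. This shows that $m$ is Lipschitz and that, for almost every $t$,
\[
m'(t)\le\lambda'Q+\E[W\cdot S].
\]

Both forms satisfy
\begin{equation}\label{eq:forms}
|S_v|^2+r^2|S_x|^2\le Cq(\Xi)/r,\qquad|e|+r|p|\le Cr\sqrt{q(\Xi)}.
\end{equation}
Since $Z-Z'=\Xi-tW$, \eqref{eq:local} gives first $|\na\Ham(Z)|\le2|\na\Ham(Z')|+2|\Xi|$, and then
\[
|W-u(Z')|_h\le Ch^2|\na\Ham(Z')|+C(|e|+h|p|).
\]
Applying \eqref{eq:score} to $b=\na\Ham$ yields $\|\na\Ham(Z')\|_2\le\sqrt{2D}+\|S\|_2\le C(\sqrt D+r^{-3/2}\sqrt Q)$. Also, $h|S_x|+|S_v|\le C\sqrt{q(\Xi)/r}$. By the Cauchy--Schwarz inequality and $h\le r\le1$,
\begin{equation}\label{eq:mprime}
m'(t)\le\lambda'Q+\E[u(Z')\cdot S]+Ch^2\sqrt{DQ/r}+CQ .
\end{equation}

Take $q=q_r$ and $\lambda(t)=1+(h-t)/(2r)$. As $2r\ge s$, Lemma~\ref{lem:ideal} gives $m(0)\le\cM_{q_s}(\nu)$, while $m(h)=\cM_{q_r}(\nu\cP)$. Apply \eqref{eq:avg1} to $Z'$ at scale $r$. We have $I\le CQ/r$ by \eqref{eq:forms}, and $\omega(r)\ge c$. For $s_0$ small,
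\[
m'\le-\frac Q{2r}+Ch^2\omega(r)\sqrt{DQ/r}+CQ\le-\frac Q{4r}+CDh^4\omega(r)^2 .
\]
With $r=s-h$ this proves \eqref{eq:step2}. With $r=s$, \eqref{eq:LSI} and \eqref{eq:forms} give $m\le\bar\delta+CQ/(\bar\rho s^3)$, and \eqref{eq:step1} follows from Gr\"onwall's lemma.

Finally, take $r=s-h$, $q=\tilde q_r$ and $\lambda=1$. Then $S_v-rS_x=2Ap$, so that $J\le Cm$ in Proposition~\ref{prop:avg}. From \eqref{eq:avg2} and \eqref{eq:mprime},
\[
m'\le C\frac{h^2\ell^2}r\sqrt{Dm}+Cm\le\Big(C+\frac1{r\ell}\Big)m+\frac{CDh^4\ell^5}r .
\]
Gr\"onwall's lemma and Lemma~\ref{lem:ideal} give \eqref{eq:step3}.
\end{proof}

The last $j_0$ steps turn the envelope into an entropy.

\begin{lem}\label{lem:land}
For $s=j_0h$ and $n\ge j_0$,
\[
\cH(\nu_n|\nu_\infty)\le C\cM_{q_s}(\nu_{n-j_0})+CDh^4,\qquad\cH(\mu_n|\mu_\infty)\le C\cM_{\tilde q_s}(\nu_{n-j_0})+CDh^4 .
\]
\end{lem}

\begin{proof}
Start from an optimal pair, with $\Xi=(e_0,p_0)$. Run $j_0$ transitions of the Verlet chain from $Z$ and from $Z'$, the second one with controls $\alpha_k$. Let $(e_k,p_k)$ be the difference of the states and $g_k$ the difference of the values of $\na U$, so that $|g_k|\le|e_k|$. Any sequence $(e_k)$ determined by $\Xi$ is realized by the adapted controls
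\[
\alpha_k=\frac{e_{k+1}-e_k}h-\eta p_k+\frac h2g_k,\qquad\text{and then}\qquad p_{k+1}=\frac{e_{k+1}-e_k}h-\frac h2g_{k+1}.
\]
For the first bound take $e_k=0$ for $k\ge1$. The states coincide after two steps, and $|\alpha_k|^2\le C|\Xi|_h^2\le Chq_s(\Xi)$.

For the second take $e_k=(1-k/j_0)e_0$, so that the final positions coincide. Then
\[
|\alpha_0|\le|e_0+sp_0|/s+\gamma h|p_0|+h|e_0|,\qquad|\alpha_k|\le C|e_0|\quad(1\le k<j_0),
\]
and thus $|\alpha_k|^2\le Ch\tilde q_s(\Xi)$. In both cases, apply \eqref{eq:cost} and \eqref{eq:crude} $j_0$ times.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n<j_0$, iterate \eqref{eq:crude}. Otherwise, let $j_1=\lfloor s_0/h\rfloor$ and $j=\min(n,j_1)$. For $h$ small we have $j_1\ge j_0$ and $j_1h\ge s_0/2$. We claim that
\begin{equation}\label{eq:long}
\cM_{q_{jh}}(\nu_{n-j})\le CB_n .
\end{equation}
If $n\le j_1$, this holds because $\cM_q(\nu_0)\le\cH(\nu_0|\nu_\infty)$ and $nh\le1$. If $n>j_1$, iterate \eqref{eq:step1} with $s=j_1h$, for which $\omega(s)\le C\ln(2+K)$.

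Now apply \eqref{eq:step2} with $s=jh,(j-1)h,\dots,(j_0+1)h$. Since $\omega(s)^2\le CK^2(1+Ks)^{-3/2}$, we have $h\sum_{i\ge1}\omega(ih)^2\le CK$. Therefore
\[
\cM_{q_{j_0h}}(\nu_{n-j_0})\le CB_n+CKDh^4 .
\]
As $\tilde q_s\le Cq_s$, \eqref{eq:long} also holds for $\tilde q_{jh}$. Apply \eqref{eq:step3} with the same values of $s$. Since $jh\le1$ and $\sum_{i\le j}1/i\le C\ell$, the product of the exponential factors is bounded, and
\[
\cM_{\tilde q_{j_0h}}(\nu_{n-j_0})\le CB_n+CDh^4\ell^6 .
\]
Lemma~\ref{lem:land} turns these two bounds into \eqref{eq:main1} and \eqref{eq:main2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:risk}]
Assume $\|f\|_\infty=1$, and let $g(x)=N^{-1/2}\sum_i(f(x_i)-\mub(f))$. Hoeffding's lemma gives $\mub^{\otimes N}(e^{tg})\le e^{t^2/2}$. Averaging over $t\sim\mathcal N(0,1/2)$ yields $\mub^{\otimes N}(e^{g^2/4})\le\sqrt2$. By the entropy inequality,
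\[
\frac N4\,\mathfrak R=\mu_n^N(g^2/4)\le\cH(\mu_n^N|\mub^{\otimes N})+\frac{\ln2}2,
\]
and \eqref{eq:compare} concludes.
\end{proof}

\section{Averaging bounds}\label{sec:avg}

This section proves Proposition~\ref{prop:avg}, whose notation we keep. We write $\av\phi(x)$ for the average of $\phi(x,\cdot)$ under the standard Gaussian law.

\subsection{Preliminary estimates}

Applying \eqref{eq:score} to the fields $(0,v)$ and $(\na U,0)$, and using $\Delta U\le D$, gives
\begin{equation}\label{eq:mom}
\|V\|_2\le\sqrt D+\|S_v\|_2,\qquad\|\na U(X)\|_2\le\sqrt D+\|S_x\|_2 .
\end{equation}
Relative to the standard Gaussian law, $\mathcal W_2^2\le2\cH\le\cI$, by Talagrand's inequality and the LSI \cite{BGL}. Applied conditionally on $X$, this provides a standard Gaussian variable $G$ such that
\begin{equation}\label{eq:G}
G\text{ is independent of }X,\qquad\|V-G\|_2\le\|S_v\|_2 .
\end{equation}
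Let $\phi$ take values in a Euclidean space, be $l$-Lipschitz in $v$, and satisfy $\av\phi=0$. Then \eqref{eq:G} and the Gaussian Poincar\'e inequality give
\begin{equation}\label{eq:poinc}
\|\phi(Z)\|_2\le\sup_x\av{|\na_v\phi|^2}^{1/2}+l\|S_v\|_2 .
\end{equation}

Let $P_t$ be the semigroup generated by $-\na_x^*\na_x=\Delta-\na U\cdot\na$. It acts on $x$ only, and componentwise on tensors. By synchronous coupling, it multiplies Lipschitz constants by at most $e^t$. Let $\phi(x)$ take values in a Euclidean space and be smooth and bounded, with bounded derivatives. Then, for $t\in(0,1]$,
\begin{equation}\label{eq:semi}
|\na P_t\phi|+|P_t\na\phi|\le\frac C{\sqrt t}\sup|\phi|,\qquad|\na P_t\na\phi|\le\frac Ct\sup|\phi| .
\end{equation}
The left-hand sides are Frobenius norms, and yet no dimension appears. To prove \eqref{eq:semi}, recall that $\na^2U\ge-I$ implies the reverse Poincar\'e inequality $(1-e^{-2t})|\na P_tf|^2\le P_t(f^2)-(P_tf)^2$ \cite[Theorem~4.7.2]{BGL}. Summing it over the components of $\phi$ bounds $|\na P_t\phi|$. Differentiating $\tau\mapsto P_\tau\na P_{t-\tau}\phi$ gives
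\[
P_t\na\phi=\na P_t\phi+\int_0^tP_\tau\big(\na^2U\,\na P_{t-\tau}\phi\big)\dd\tau,
\]
which bounds $|P_t\na\phi|$. The last bound follows by writing $\na P_t\na\phi=\na P_{t/2}(P_{t/2}\na\phi)$.

\subsection{The centered part}

\begin{lem}\label{lem:centered}
Let $a\in(0,1]$. Let $\chi(x,v)$ be smooth, with bounded derivatives of all orders $\ge2$. Assume that $\av\chi=0$ and
\[
\|\na_x^2\chi\|_\op\le C,\quad\|\na_x\na_v\chi\|_\op\le Ch,\quad|\na_v\chi|\le Ca\beta,\quad|\na_x\na_v\chi|\le CK\beta .
\]
Then, with $\Lambda=\ln(2+Ks/a)$,
\[
|\E[\na_x\chi(Z)\cdot S_v]|\le C\frac{ah^2\Lambda}s\sqrt{DI}+CsI .
\]
\end{lem}

\begin{proof}
Let $b=\na_x\chi$. Define a matrix field $M$, with rows $M_k$, and a vector field $Y$ by
\[
M_{kj}=\int_0^{s^2}\partial_{x_k}P_tb_j\,\dd t,\qquad Y_k=\na_v^*M_k .
\]
The field $M$ and its derivatives are bounded. By the Kolmogorov equation, $b_j=P_{s^2}b_j+\na_x^*M_{\cdot j}$. The adjoint derivatives in $x$ and in $v$ commute, so $\na_v^*b=\na_v^*P_{s^2}b+\na_x^*Y$. By \eqref{eq:score},
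\begin{equation}\label{eq:corr}
\E[b\cdot S_v]=\E[P_{s^2}b\cdot S_v]+\E[Y\cdot S_x],
\end{equation}
where all fields are evaluated at $Z$.

The field $P_{s^2}b$ has zero Gaussian average and is $Ch$-Lipschitz in $v$. By \eqref{eq:semi} with $\phi=\na_v\chi(\cdot,v)$, we have $|\na_vP_{s^2}b|\le Ca\beta/s$. Thus \eqref{eq:poinc} gives
\begin{equation}\label{eq:Pb}
\|P_{s^2}b\|_2\le Cah^2\sqrt D/s+Ch\|S_v\|_2 .
\end{equation}

We next record three pointwise bounds on $M$. Since $b$ is $C$-Lipschitz in $x$,
\begin{equation}\label{eq:M1}
\|M\|_\op\le Cs^2 .
\end{equation}
For a fixed unit vector $e$, the vectors $(e\cdot\na_v)b$ and $\na_v(b\cdot e)$ are bounded by $Ch$. Integrating \eqref{eq:semi} in time gives
\begin{equation}\label{eq:M2}
|(e\cdot\na_v)M|+|\na_v(Me)|\le Chs .
\end{equation}
Finally, applying \eqref{eq:semi} to $\phi=\na_v\chi$ and to $\phi=\na_x\na_v\chi$,
\begin{equation}\label{eq:M3}
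|\na_vM|\le C\beta\int_0^{s^2}\min\Big(\frac at,\frac K{\sqrt t}\Big)\dd t\le Ca\Lambda\beta .
\end{equation}
Note that $ah^2\Lambda\le Chs$, because $K\le1/h$ and $h\le s$. As $\av M=0$, the bounds \eqref{eq:poinc}, \eqref{eq:mom}, \eqref{eq:M2} and \eqref{eq:M3} yield
\begin{equation}\label{eq:M4}
\|M\|_2+\|\na_vM\|_2\le Cah^2\Lambda\sqrt D+Chs\|S_v\|_2 .
\end{equation}

To bound $Y$, we use the following identity for a smooth vector field $g$:
\begin{equation}\label{eq:weitz}
(\na_v^*g)^2=|g|^2+\operatorname{tr}\big[(\na_vg)^2\big]+\na_v^*\big[(\na_v^*g)\,g+(g\cdot\na_v)g\big].
\end{equation}
It follows from $\na_v^*(\phi g)=\phi\na_v^*g-g\cdot\na_v\phi$ and $\partial_{v_i}\na_v^*g=g_i+\na_v^*\partial_{v_i}g$. Take $g=M_k$, sum over $k$, and apply \eqref{eq:score}:
\[
\|Y\|_2^2\le\|M\|_2^2+\|\na_vM\|_2^2+\E[Y\cdot MS_v]+\E\sum_{i,j,k}M_{ki}\,\partial_{v_i}M_{kj}\,S_{v,j}.
\]
By \eqref{eq:M1}, the third term is at most $Cs^2\|Y\|_2\|S_v\|_2$. By the bound on $\na_v(Me)$ in \eqref{eq:M2}, the fourth is at most $Chs\|M\|_2\|S_v\|_2$. Together with \eqref{eq:M4}, this gives
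\[
\|Y\|_2\le Cah^2\Lambda\sqrt D+Cs^2\|S_v\|_2 .
\]
Insert this and \eqref{eq:Pb} in \eqref{eq:corr}, and use $\|S_v\|_2\le\sqrt I$ and $\|S_x\|_2\le\sqrt I/s$.
\end{proof}

\subsection{Proof of \eqref{eq:avg1}}

We first treat the Gaussian average of $\psi$. Since $\mathsf m$ has zero mass,
\[
\av\psi=\Delta\tilde U,\qquad\text{where}\quad\tilde U=\int\!\!\int_0^{\theta^2h^2/2}e^{t\Delta}U\,\dd t\,\mathsf m(\dd\theta),\qquad\|\na^2\tilde U\|_\op\le h^2 .
\]
Consequently,
\[
\na_v^*\na\av\psi=v\cdot\na\Delta\tilde U=\na_v^*(\na^2\tilde U\,\na U)-\na_x^*(\na^2\tilde U\,v).
\]
By \eqref{eq:score} and \eqref{eq:mom},
\begin{equation}\label{eq:mean}
|\E[\na\av\psi\cdot S_v]|\le h^2\big(\|\na U\|_2\|S_v\|_2+\|V\|_2\|S_x\|_2\big)\le C\frac{h^2}s\sqrt{DI}+CsI .
\end{equation}

\emph{Case $Ks\ge1$.} By \eqref{eq:psi} and \eqref{eq:mom}, $|\E[\na_v\psi\cdot S_x]|$ is also bounded by the right-hand side of \eqref{eq:mean}. Apply Lemma~\ref{lem:centered} to $\chi=\psi-\av\psi$ with $a=1$. The sum of these three bounds gives \eqref{eq:avg1}, since $\omega(s)\ge\ln(2+Ks)/(2s)$.

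\emph{Case $Ks<1$.} Then $K<1/h$, so $K=1+L'$ and $|\na\Delta U|\le K\sqrt D$. Also, $\omega(s)\ge cK$. It follows that $|\na\av\psi|\le Kh^2\sqrt D$. By \eqref{eq:poinc} and \eqref{eq:psi},
\[
|\E[\na_x\psi\cdot S_v]|\le\big(CKh^2\sqrt D+h\sqrt I\big)\sqrt I .
\]
Next, $\E[\na_v\psi\cdot S_x]=\E\phi(Z)$, where
\[
\phi=\na_x^*\na_v\psi=\na U\cdot\na_v\psi+h\int\theta\,\Delta U(x-\theta hv)\,\mathsf m(\dd\theta).
\]
We have $|\na_v\phi|\le h^2(|\na U|+K\sqrt D)$. By \eqref{eq:G} and \eqref{eq:mom},
\[
|\E\phi(Z)-\E\av\phi(X)|\le h^2\big(2K\sqrt D+\sqrt I/s\big)\sqrt I .
\]
Finally, $\E\av\phi(X)=\E[\av{\na_v\psi}\cdot S_x]$, and
\[
|\av{\na_v\psi}|=h\Big|\int\theta\big(e^{\theta^2h^2\Delta/2}-1\big)\na U\,\mathsf m(\dd\theta)\Big|\le Kh^3\sqrt D .
\]
As $h\|S_x\|_2\le\sqrt I$, the total is at most $CKh^2\sqrt{DI}+ChI$. This proves \eqref{eq:avg1}.\qed

\subsection{Proof of \eqref{eq:avg2}}

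Let $b=\na_x\psi-s^{-1}\na_v\psi$. Then
\[
u\cdot S=b\cdot S_v+s^{-1}\na_v\psi\cdot(S_v-sS_x).
\]
By \eqref{eq:psi} and \eqref{eq:mom}, the expectation of the last term is at most $Ch^2s^{-1}(\sqrt D+\sqrt{J/s})\sqrt J$ in absolute value, which is within the required bound. It remains to estimate $\E[b\cdot S_v]=\E[\na_v^*b(Z)]$. We do so by a dyadic decomposition in the velocity, which replaces Fisher information by entropy.

Let $O_\tau$ be the Ornstein--Uhlenbeck semigroup in $v$ and $T_\tau=e^{-\tau}O_\tau$, so that $O_\tau\na_v^*=\na_v^*T_\tau$. With an independent standard Gaussian variable $G'$, let
\[
Z^\tau=\big(X,\ e^{-\tau}V+\sqrt{1-e^{-2\tau}}\,G'\big).
\]
Set $b_\tau=b-T_\tau b$ and $\tau_i=2^{-i}$, and choose $k$ such that $\tau_k\in(s/2,s]$. By telescoping, $b=b_{\tau_k}+\sum_{i=1}^kT_{\tau_i}b_{\tau_i}+T_1b$. Hence
\begin{equation}\label{eq:dyadic}
\E[\na_v^*b(Z)]=\E[\na_v^*b_{\tau_k}(Z)]+\sum_{i=1}^k\E[\na_v^*b_{\tau_i}(Z^{\tau_i})]+\E[\na_v^*b(Z^1)].
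\end{equation}

By the commutation relation, $S^\tau=\E[(S_x,e^{-\tau}S_v)\,|\,Z^\tau]$ is a score of $Z^\tau$. Conditionally on $X$, the Fisher information of the velocity is non-increasing along $O_\tau$, and its integral in time is at most the initial conditional entropy. Therefore $\|S_v^\tau\|_2^2\le\cH(Z)/\tau$. By Jensen's inequality, $\|e^\tau S_v^\tau-sS_x^\tau\|_2\le\|S_v-sS_x\|_2$. Thus, for $\tau\le1$,
\begin{equation}\label{eq:Itau}
\|S_v^\tau\|_2^2+s^2\|S_x^\tau\|_2^2\le CJ/\tau .
\end{equation}
For $Z$ itself we have $I\le J/s\le J/\tau_k$.

Now let $\tau\in[s/2,1]$, and let $\tilde Z$ be any state with a score satisfying the bound \eqref{eq:Itau}. We claim that
\begin{equation}\label{eq:block}
|\E[\na_v^*b_\tau(\tilde Z)]|\le C\frac{h^2\ell}s\sqrt{DJ}+C\frac s\tau J .
\end{equation}
To see this, set $\chi=(1-T_\tau)(\psi-\av\psi)$ and write
\[
b_\tau=\na_x\chi+(1-e^{-\tau})\na\av\psi-s^{-1}(1-T_\tau)\na_v\psi .
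\]
The field $\na_v\psi$ is bounded by $\beta$ and is $h^2$-Lipschitz in $v$. Hence both $(1-T_\tau)\na_v\psi$ and $\na_v\chi=(1-e^{-\tau}T_\tau)\na_v\psi$ are bounded by $C\sqrt\tau\,\beta$. The other hypotheses of Lemma~\ref{lem:centered} follow from \eqref{eq:psi}. That lemma, with $a=\sqrt\tau$ and $\Lambda\le C\ell$, bounds the contribution of $\na_x\chi$ as in \eqref{eq:block}. Inequality \eqref{eq:mean} does the same for the second term. By \eqref{eq:mom}, the third term contributes at most
\[
C\frac{\sqrt\tau h^2}s\big(\sqrt D+\sqrt{J/\tau}\big)\sqrt{J/\tau}.
\]
This proves \eqref{eq:block}.

The same argument with $\chi=\psi-\av\psi$ and $a=1$ bounds the last term of \eqref{eq:dyadic} by the right-hand side of \eqref{eq:block} with $\tau=1$. There are $k+2\le C\ell$ terms in \eqref{eq:dyadic}, and $\sum_{i\le k}s/\tau_i\le4$. Summing gives \eqref{eq:avg2}.\qed

\appendix
\section{Proofs of auxiliary lemmas}\label{sec:app}

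\begin{proof}[Proof of Lemma~\ref{lem:reg}]
The derivatives of $U_N$ are
\[
\na_{x_i}U_N=DF(\pi_x,x_i),\qquad\na^2_{x_i,x_j}U_N=\frac1ND^2F(\pi_x,x_i,x_j)+\mathbf 1_{i=j}\na_xDF(\pi_x,x_i).
\]
Moreover, $\mathcal W_2(\pi_{x+y},\pi_x)\le\bar y:=|y|/\sqrt N$. The first claim follows from the triangle inequality in $\ell^2$.

For the second, the block $(i,j)$ of $\na^2U_N(x+y)-\na^2U_N(x)$ has operator norm at most
\[
\frac{M_2}N(|y_i|+|y_j|+\bar y)+\mathbf 1_{i=j}M_2(|y_i|+\bar y).
\]
The $\ell^2$ norm of this array is at most $3M_2\bar y+2M_2|y|\le5M_2|y|$. The Frobenius norm of a block is at most $\sqrt d$ times its operator norm, which concludes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Fix $z=(x,v)$. For $\theta\in[0,1]$, let $x_\theta$ be the position of $\varphi_{-\theta h}(z)$ and $g_\theta=\na U(x_\theta)$. Comparing the exact flow and the Verlet step started from $\varphi_{-h}(z)$ gives
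\[
\zeta_x=h^2\int\theta g_\theta\,\mathsf m(\dd\theta),\qquad\zeta_v=h\int g_\theta\,\mathsf m(\dd\theta)-\frac h2\big(\na U(x+\zeta_x)-\na U(x)\big).
\]
If $g_\theta$ is replaced by $\na U(x-\theta hv)$, the two integral terms become $hu(z)$. By Gr\"onwall's lemma, $|x_\theta-x+\theta hv|\le Ch^2|\na\Ham(z)|$. Furthermore, \eqref{eq:psi} and $u(x,0)=0$ give $|u(z)|_h\le2h|v|$. We obtain first $|\zeta_x|\le Ch^3|\na\Ham|$, and then the first two bounds of \eqref{eq:local}. The third follows from \eqref{eq:psi}.

We turn to \eqref{eq:crude}. In the coordinates $(x/h,v)$, the Jacobian matrices of $\Phi$ and $\varphi_{-h}$ are within $Ch^2$ of the shears $(e,p)\mapsto(e+p,p)$ and $(e,p)\mapsto(e-p,p)$ respectively, in operator norm. In these coordinates $\|\na\zeta\|_\op\le Ch^2$. So $\mathrm{id}\pm\zeta$ are bi-Lipschitz diffeomorphisms, and $-\ln\det(I-(\na\zeta)^2)\le CDh^4$.

Let $Z_1=\varphi_h(Z)$, which has the same entropy as $Z$. Adding \eqref{eq:cov} for the two maps and using $\|\na^2\Ham\|_\op\le1$,
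\[
\cH\big(Z_1+\zeta(Z_1)\big)+\cH\big(Z_1-\zeta(Z_1)\big)\le2\cH(Z)+Ch^4\,\E|\na\Ham(Z_1)|^2+CDh^4 .
\]
The first term on the left is $\cH(\Phi(Z))$ and the second is non-negative. Finally, \eqref{eq:cov} with $T=\mathrm{id}-\frac12\na\Ham$ gives
\[
0\le\cH(Z)-\tfrac38\,\E|\na\Ham(Z_1)|^2+2D\ln2 .
\]
For $h$ small, the last two displays imply \eqref{eq:crude}.
\end{proof}

\end{document}
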